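\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large Universality of superstatistics at arbitrary variance}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{2cm}
\end{center}

\begin{abstract}
For an arbitrary distribution $f$ of the inverse temperature, we determine how well the resulting superstatistics can be reproduced, at all energies, by $k$ temperatures. Up to a power of $k$, the best error equals the minimum of $\av{\prod_{j=1}^k(\beta-\beta_j)^2/(\beta+\beta_j)^2}$ over the $\beta_j$. This quantity does not involve the Hamiltonian, and no condition on $f$ is needed. It yields a universal formula, with an exact constant, for the number of temperatures required at a given accuracy. For small variance we find the necessary and sufficient condition for Tsallis statistics to give the first correction to ordinary statistical mechanics. We also determine, up to a power of $n$, the best accuracy of any theory with $n$ parameters.
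\end{abstract}
\end{titlepage}

Gibbs' canonical ensemble is remarkably economical: whatever the environment of a system may be, it enters through a single number. Superstatistics \cite{BC} is a natural setting in which to ask how much of this economy survives out of equilibrium. There the Boltzmann factor is averaged over a distribution $f$ of inverse temperatures, and a Gamma distribution produces Tsallis statistics \cite{tsallis,wilk}. The main general result of Beck and Cohen is that one further number suffices when the fluctuations are weak. If $f$ has mean $\beta_0$ and variance $\sigma^2=(q-1)\beta_0^2$, they find
\begin{equation}
\av{e^{-\beta E}}=e^{-\beta_0E}\left(1+\tfrac12\sigma^2E^2+O(\sigma^3E^3)\right), \label{bc}
\end{equation}
as in Tsallis statistics. This is a Taylor expansion at $E=0$. Its remainder is not uniform in $f$. If it is continued, the series diverges for the log-normal distribution and has infinite coefficients for the F-distribution.

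Later work has gone beyond eq.~(\ref{bc}) in several directions. The large-$E$ asymptotics was found in \cite{TB}, and probability theory provides error bounds in terms of moments \cite{moments}. Davis \cite{davis} has observed that the three standard classes of superstatistics \cite{BCS} remain very similar at moderate variance. For Gaussian location mixtures with light tails, the worst-case number of components needed for a given accuracy is known within constant factors \cite{MWY}. For Gaussian scale mixtures with a bounded range of scales there are polylogarithmic complexity bounds \cite{HSS}. The closest results concern the unnormalized factor in the supremum norm. Koyama \cite{koyama} proved geometric convergence of exponential sums when $f$ has compact support in $(0,\infty)$. Very recently Darrow \cite{darrow} obtained the sharp asymptotic number of terms for densities of power-law type, including the Gamma distribution.

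In this letter we replace eq.~(\ref{bc}) by a two-sided estimate that holds for {\em every} $f$, at every order, and over all energies. It covers both the Boltzmann factor and the normalized stationary distribution, the latter for a large class of Hamiltonians. Darrow's law for the Gamma distribution becomes a special case of a formula that also covers the log-normal and F-distributions. We then determine exactly when Tsallis statistics is universal at small variance, and how much any other parametrization could gain.

We first fix the setting. Let $\rho(E)$ be the density of states of a cell, with $E$ measured from the ground state, and let $\Omega(E)=\int_0^E\rho$. We assume that
\begin{equation}
0<\alpha\le E\rho(E)/\Omega(E)\le D\qquad(E>0). \label{hyp}
\end{equation}
A free Brownian particle on a line has $\alpha=D=1/2$. For $E=v^2/2+V(x)$ in $m$ dimensions, with $V$ convex, confining and minimal at $V(0)=0$, one has $\Omega\propto\int(E-V)_+^{m/2}dx$. Then $\Omega/E^{m/2}$ increases and $\Omega/E^{3m/2}$ decreases, so (\ref{hyp}) holds with $\alpha=m/2$, $D=3m/2$. The letter $C$ denotes constants that depend only on $\alpha$ and $D$. Writing the partition function as $Z(\beta)=\int_0^\infty\Omega(x/\beta)e^{-x}dx$, we get from (\ref{hyp})
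\begin{equation}
t^\alpha\le \frac{Z(\beta/t)}{Z(\beta)}\le t^D\quad(t\ge1),\qquad Z(1/E)\le CE\rho(E). \label{Z}
\end{equation}

Let $f$ be any probability measure on $(0,\infty)$, and put $p_\beta=e^{-\beta E}/Z(\beta)$. The generalized Boltzmann factor and the stationary distribution (of type B in the terminology of \cite{BC}) are
\[
B_f(E)=\int e^{-\beta E}df(\beta),\qquad p_f(E)=\int p_\beta(E)\,df(\beta).
\]
The same notation is used for signed measures. We compare Boltzmann factors in the norm $\|B\|_\infty=\sup_{E\ge0}|B(E)|$, and distributions in the total variation norm $\|p\|=\int|p|\rho\,dE$. Three quantities will be studied:

\begin{enumerate}
\item The best errors
\[
\eps_k^\infty(f)=\inf_g\|B_f-B_g\|_\infty,\qquad \eps_k(f)=\inf_g\|p_f-p_g\|,
\]
where $g$ runs over the $k$-level distributions, i.e.\ the probability measures supported on at most $k$ points. We write $k(\delta)$ for the least $k$ with error at most $\delta=e^{-L}$. All formulas for $k(\delta)$ refer to $\delta\to0$ at fixed $f$ and hold for either error.

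\item The numbers
\begin{equation}
\Lambda_k(f)=\inf_{\beta_1,\dots,\beta_k>0}\av{\Pi(\beta)^2},\qquad \Pi(z)=\prod_{j=1}^k\frac{z-\beta_j}{z+\beta_j}. \label{Lambda}
\end{equation}
We call $\Pi$ a (Blaschke) product of degree $k$. Its nodes $\beta_j$ may coincide.

\item When $u=\ln\beta$ has a density $e^{-w(u)}$, the area
\begin{equation}
A(L)=\int_{-\infty}^\infty(L-w(u))_+\,du. \label{area}
\end{equation}
\end{enumerate}

We will prove that both errors equal $\Lambda_k$ up to a power of $k$ (Theorem~\ref{main}), and that $k(\delta)\sim A(L)/\pi^2$ if $w$ is finite and convex (Theorem~\ref{count}). Before doing so we apply these statements to the five examples of \cite{BC}.

\subsection*{Uniform distribution}

Let $f$ be uniform on $[\beta_-,\beta_+]$ with $\beta_->0$. Put $\lambda=\pi K/K'$, where $K,K'$ are the complete elliptic integrals of modulus $\beta_-/\beta_+$. We use two classical facts about Zolotarev's problem \cite{zolo}. First, some product of degree $k$ satisfies $|\Pi|\le2e^{-k\lambda}$ on the interval. Second, the probability density $\omega\propto[(\beta^2-\beta_-^2)(\beta_+^2-\beta^2)]^{-1/2}$ satisfies $\int\omega\ln|(\beta+a)/(\beta-a)|\,d\beta\le\lambda$ for all $a>0$. By Jensen's inequality, the second fact gives $\ln\av{\Pi^2}\ge-2k\lambda-\int\omega\ln(\omega/f)$ for every product of degree $k$. Hence $\Lambda_k\asymp e^{-2k\lambda}$ and
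\[
k(\delta)=\frac{K'}{2\pi K}\,L+O(\ln L).
\]

\subsection*{2-level distribution}

Here $\Lambda_2=0$, but this example shows a limitation of eq.~(\ref{bc}). For $1<q<2$, let $\beta=(2-q)\beta_0$ with probability $1/q$ and $\beta=2\beta_0$ otherwise. The mean is $\beta_0$ and the variance is $(q-1)\beta_0^2$. At fixed $E$,
\[
B_f=e^{-\beta_0E}\left[1+(q-1)(e^{-\beta_0E}-1+\beta_0E)+O((q-1)^2)\right].
\]
This differs from Tsallis statistics already at first order in $q-1$. Small variance alone is therefore not enough. Theorem~\ref{lind} identifies what is missing.

\subsection*{Gamma-distribution}

For $f\propto\beta^{c-1}e^{-\beta/b}$ we have $q=1+1/c$ and $w=-cu+e^u/b+{\rm const}$. Thus $A=L^2/(2c)+O(L\ln L)$ and
\[
k(\delta)=\frac{q-1}{2\pi^2}\,L^2+O(L\ln L).
\]
In the supremum norm this is Theorem 3.2 of \cite{darrow}. We find the same count for the stationary distribution of every cell obeying (\ref{hyp}). It also holds for the inverse Gamma distribution with the same $c$, because $\Lambda_k$ is invariant under $\beta\to1/\beta$.

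\subsection*{Log-normal distribution}

Now $w=(u-u_0)^2/(2\ln q)+{\rm const}$, and the area of the parabolic segment gives
\[
k(\delta)=\frac{4\sqrt{2\ln q}}{3\pi^2}\,L^{3/2}+O(L\ln L).
\]
So the best error decays like $\exp(-{\rm const}\cdot k^{2/3})$, although the moment series diverges at every $E>0$.

\subsection*{F-distribution}

For $f\propto\beta^{n_1/2-1}(1+a\beta)^{-(n_1+n_2)/2}$, the function $w$ is convex, with asymptotes of slopes $-n_1/2$ and $n_2/2$. Therefore
\[
k(\delta)=\frac1{\pi^2}\left(\frac1{n_1}+\frac1{n_2}\right)L^2+O(L\ln L).
\]
This includes $n_2\le4$, where the variance does not exist.

\subsection*{Universality}

All these counts come from one estimate, which is our main result.

\begin{theorem}\label{main}
For every probability measure $f$ on $(0,\infty)$ and every $k\ge1$,
\begin{equation}
\frac{\Lambda_k}{4k+1}\le\eps_k^\infty\le14\,\Lambda_k,\qquad\quad
\frac{\Lambda_k}{Ck}\le\eps_k\le Ck^D\Lambda_k. \label{twosided}
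\end{equation}
The lower bounds remain valid if negative weights are allowed.
\end{theorem}

The constants do not depend on $f$, and $\Lambda_k$ does not depend on the Hamiltonian. Taking all nodes equal shows that $\Lambda_k\to0$ for every $f$, and that $\Lambda_k\le\av{(\beta/\beta_0-1)^{2k}}$. In particular $\Lambda_1\le q-1$, so the $\Lambda_k$ extend the small parameter of eq.~(\ref{bc}) to all orders.

Minimal Blaschke products are known to govern the widths of classes of analytic functions \cite{FM} and the rational approximation of Markov functions \cite{markov}. Quadrature with a rational weight also comes from that subject \cite{GL}. Squared products vanishing at the fitted exponents are used as test functions in \cite{darrow}. To treat all $f$ and all cells, we add an analytic substitute for $Z$ and a kernel for which the quadrature error has a definite sign.

For $z\notin(-\infty,0]$ define
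\[
S(z)=\exp\int_0^\infty\frac{z\ln Z(t)}{(z+t)^2}\,dt,\qquad s(\beta)=\frac{S(\beta)}{Z(\beta)}.
\]
The function $S$ is analytic, has no zeros, and is positive on $(0,\infty)$. The kernel $z/(z+t)^2$ has integral one. For $|\arg z|\le2\pi/3$ we have $|z+t|\ge(|z|+t)/2$, so (\ref{Z}) gives $|\ln S(z)-\ln Z(|z|)|\le4D\int_0^\infty|\ln x|(1+x)^{-2}dx$. In this sector, therefore,
\begin{equation}
C^{-1}\le|S(z)|/Z(|z|)\le C,\qquad\mbox{and in particular}\quad C^{-1}\le s\le C. \label{S}
\end{equation}

Given a product $\Pi$ of degree $n\ge1$, define $\phi\in[\pi/3,\pi/2)$ by $\cos\phi=1/(2n)$. If $|\arg z|\le\pi-\phi$ and $a>0$, then $|z-a|^2/|z+a|^2\le(2n+1)/(2n-1)$. The $n$-th power of this bound is at most 3. Since $1/\Pi(z)=\Pi(-z)$, we obtain
\begin{equation}
|\Pi(z)|\le\sqrt3\quad(|\arg z|\le\pi-\phi),\qquad |1/\Pi(z)|\le\sqrt3\quad(\arg z=\pm\phi). \label{rays}
\end{equation}

\begin{lemma}\label{low}
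For every finite signed measure $\mu$ on $(0,\infty)$ and every product $\Pi$ of degree $n$,
\[
\Big|\int\Pi\,d\mu\Big|\le(2n+1)\|B_\mu\|_\infty,\qquad \Big|\int s\,\Pi\,d\mu\Big|\le Cn\|p_\mu\|.
\]
\end{lemma}

\pf Write $\Pi(z)=1+\int_0^\infty h(E)e^{-zE}dE$. The first bound follows from $\int|h|\le2n$, an inequality known in control theory \cite{BD}. To prove it, telescope:
\[
\frac{\Pi(z)-\Pi(z')}{z-z'}=\sum_{j=1}^n\Big(\frac{\sqrt{2\beta_j}}{z+\beta_j}\prod_{i<j}\frac{z-\beta_i}{z+\beta_i}\Big)\Big(\frac{\sqrt{2\beta_j}}{z'+\beta_j}\prod_{i>j}\frac{z'-\beta_i}{z'+\beta_i}\Big).
\]
The left side is the double Laplace transform of $-h(E+E')$. By Plancherel's theorem, each bracket is the transform of a continuous function of unit $L^2$ norm. Inverting, setting $E'=E$ and using the Cauchy--Schwarz inequality gives $\int|h(2E)|dE\le n$.

For the second bound, let the contour ${\cal H}_r$ come in from infinity along $\arg z=-(\pi-\phi)$, follow $|z|=r$ counterclockwise, and leave along $\arg z=\pi-\phi$. For $E>0$ the function
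\[
G(E)=\frac1{2\pi i}\int_{{\cal H}_r}\Pi(z)S(z)e^{zE}dz
\]
does not depend on $r$. Take $r=1/E$. Then $|\Pi S|\le CZ(1/E)$ on the contour, by (\ref{S}), (\ref{rays}) and the monotonicity of $Z$. On the rays $|e^{zE}|=e^{-|z|E/2n}$. With (\ref{Z}) this gives
\[
|G(E)|\le CnZ(1/E)/E\le Cn\rho(E).
\]
Next take $r<\beta$. Since $S(z)=O(|z|^{-\alpha})$ at infinity, we may exchange integrals and close the contour to the right:
\[
\int_0^\infty G(E)e^{-\beta E}dE=\frac1{2\pi i}\int_{{\cal H}_r}\frac{\Pi(z)S(z)}{\beta-z}\,dz=\Pi(\beta)S(\beta).
\]
Dividing by $Z(\beta)$ and integrating gives $\int s\Pi\,d\mu=\int Gp_\mu\,dE$, and the bound follows. \eop

\begin{lemma}\label{up}
Let $\Pi$ have degree $n$ and denominator $Q(z)=\prod_j(z+\beta_j)$. Let $X$ be the $n$-dimensional span of the functions $E^ie^{-\beta_jE}$, with $i$ less than the multiplicity of $\beta_j$. There are $h_0,\dots,h_{n-1}\in X$ such that for all $\beta>0$
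\begin{equation}
\Big\|p_\beta-\frac{s(\beta)\sqrt\beta}{Q(\beta)}\sum_{i=0}^{n-1}\beta^ih_i\Big\|\le Cn^D|\Pi(\beta)|. \label{sep}
\end{equation}
The same holds for $e^{-\beta E}$ in the norm $\|\cdot\|_\infty$, with $s$ replaced by $1$ and $Cn^D$ by $2\sqrt3$.
\end{lemma}

\pf By continuity we may assume that $E>0$ and that $\beta$ is not a node. Consider
\[
R_\beta(E)=\frac{s(\beta)\sqrt\beta\,\Pi(\beta)}{2\pi i}\oint\frac{e^{-zE}\,dz}{S(z)\sqrt z\,\Pi(z)\,(z-\beta)},
\]
taken in the positive sense around the sector $|\arg z|<\phi$. The integrand is $O(|z|^{-1/2})$ at the origin and exponentially small at infinity, so the residue theorem applies. The pole at $\beta$ contributes $p_\beta$. A node $\beta_j$ of multiplicity $m$ contributes $s\sqrt\beta\,\Pi(\beta)$ times a combination of $(\beta-\beta_j)^{-l}$, $1\le l\le m$, with coefficients in $X$. Hence $R_\beta$ has the form of the difference in (\ref{sep}).

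On the two rays, with $r=|z|$, we have $|z-\beta|\ge(r+\beta)/2$ and
\[
\|e^{-zE}/S(z)\|\le C\,Z(r/2n)/Z(r)\le Cn^D.
\]
Now use (\ref{rays}) and $\int_0^\infty\sqrt{\beta/r}\,(r+\beta)^{-1}dr=\pi$. This gives $\|R_\beta\|\le2\sqrt3\,s(\beta)\,Cn^D|\Pi(\beta)|$. For the supremum norm, repeat the argument with $S=s=1$ and $\|e^{-zE}\|_\infty=1$. \eop

\noindent{\em Proof of Theorem \ref{main}.} Suppose that $g$ is supported on $\beta_1,\dots,\beta_k$, and let $\Pi$ have these nodes. Apply Lemma~\ref{low} to $\Pi^2$ and $\mu=f-g$. The contribution of $g$ vanishes, and the lower bounds follow from (\ref{S}).

For the upper bounds we may assume that the support of $f$ has more than $k$ points. Fix any product $\Pi$ of degree $k$. Write $\Pi^2=P/Q$ with $P=\prod(\beta-\beta_j)^2$ and $Q=\prod(\beta+\beta_j)^2$, and put $\psi=s\sqrt\beta/Q$. The measure $\nu=\psi f$ has finite moments up to order $2k-1$, because the functions $\beta^i\psi$ are bounded. Gaussian quadrature provides a positive measure $\nu_k$, supported on points $x_1,\dots,x_k>0$, with the same moments up to that order. Put $g=\nu_k/\psi$. Apply Lemma~\ref{up} to $\Pi^2$ and integrate against $f-g$. The polynomial terms cancel, leaving
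\begin{equation}
\|p_f-p_g\|\le Ck^D\Big(\int\Pi^2df+\int\Pi^2dg\Big). \label{fg}
\end{equation}

It remains to control the last integral. For each $t>0$, the difference
\[
\frac{P(\beta)}{\beta+t}-\frac{P(-t)}{\beta+t}\prod_{i=1}^k\frac{(\beta-x_i)^2}{(t+x_i)^2}
\]
is a polynomial in $\beta$ of degree at most $2k-1$. The subtracted term is nonnegative and vanishes at every $x_i$. Hence $\int P(\beta+t)^{-1}d\nu_k\le\int P(\beta+t)^{-1}d\nu$. Integrating against $dt/(\pi\sqrt t)$ turns $(\beta+t)^{-1}$ into $\beta^{-1/2}$. Since $\psi P\beta^{-1/2}=s\Pi^2$, we arrive at
\[
\int s\,\Pi^2dg\le\int s\,\Pi^2df .
\]
Thus the right side of (\ref{fg}) is at most $Ck^D\av{\Pi^2}$. The mass of $g$ differs from one by at most $\|p_f-p_g\|$, so normalizing $g$ at most doubles the error. Taking the infimum over $\Pi$ gives the bound on $\eps_k$. In the supremum norm we take $s=1$ and read off the mass at $E=0$. The constant is then $2\cdot2\cdot2\sqrt3<14$. \eop

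To count levels we pass to $u=\ln\beta$ and $u_j=\ln\beta_j$. Then
\begin{equation}
-\ln|\Pi(e^u)|=\sum_j\kappa(u-u_j),\qquad\kappa(u)=\ln\coth\frac{|u|}2,\qquad\int_{-\infty}^\infty\kappa\,du=\frac{\pi^2}2. \label{kappa}
\end{equation}
This shows first that the factor $4k+1$ in (\ref{twosided}) has the right order. If $u$ is uniform on an interval of length $M$, Jensen's inequality gives $\Lambda_k\ge e^{-\pi^2k/M}$, which tends to one as $M\to\infty$. On the other hand, $k$ equally weighted quantiles reproduce the distribution function within $1/(2k)$, so $\eps_k^\infty\le1/(2k)$.

\begin{theorem}\label{count}
Let $\ln\beta$ have density $e^{-w}$, with $w$ finite and convex. Let $\ell=\ell(L)$ be the length of the interval $\{w<L\}$. Then
\begin{equation}
k(\delta)=\frac1{\pi^2}\int_0^\infty\Big(\ln\frac{\beta f(\beta)}{\delta}\Big)_+\frac{d\beta}\beta+O(L\ln\ell). \label{law}
\end{equation}
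The integral equals $A(L)$, and the remainder is both $o(A(L))$ and $O(L\ln L)$.
\end{theorem}

Counting by means of (\ref{kappa}) goes back to Newman \cite{newman}. Nodes are placed at quantiles in \cite{darrow} for linear $w$, and an area of the form (\ref{area}) governs the widths of entire functions in \cite{sliwa}.

\medskip
\pf The function $\ell$ is concave above $\min w$ and tends to infinity, and $A'=\ell$. Hence $\ell=O(L)$ and $A\asymp L\ell$, which gives the last assertion. It also follows that shifting $L$ by $O(\ln L)$ changes $A$ by $O(\ell\ln L)=O(L\ln\ell)$. For $k=O(L^2)$, the powers of $k$ in (\ref{twosided}) amount to such a shift. It is therefore enough to prove (\ref{law}) with $\Lambda_k$ in place of the error.

For a product of degree $k$ we have $(L-w)_+\le e^{L-w}\Pi^2-\ln\Pi^2$. Integrating over $u$ gives $A(L)\le e^L\Lambda_k+\pi^2k$. So $\Lambda_k\le e^{-L}$ forces $\pi^2k\ge A(L)-1$.

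Conversely, put $R=\ln\ell$. Let $\kappa_R=\min(\kappa,R)$ on $|u|<R$ and $\kappa_R=0$ elsewhere. Its integral is $J=\pi^2/2-O(1/\ell)$. Define
\[
m(u)=\sup_{|v-u|\le R}(L-w(v))_+,\qquad H(u)=\frac1{2J}\int_{-\infty}^um(v)\,dv .
\]
Place a node wherever $H$ first reaches a positive integer. Since $\int m=A(L)+2R(L-\min w)$, the number of nodes is $k=A(L)/\pi^2+O(L\ln\ell)$. Every interval $(a,b)$ contains at least $H(b)-H(a)-1$ nodes. Apply this to the intervals $\{v:\kappa_R(u-v)>t\}$ and integrate over $0<t<R$:
\[
\sum_j\kappa(u-u_j)\ge\frac1{2J}\int\kappa_R(u-v)m(v)\,dv-R\ge\frac12(L-w(u))_+-R .
\]
In other words,
\begin{equation}
\Pi(e^u)^2e^{-w(u)}\le\ell^2\min(e^{-L},e^{-w(u)}). \label{nodes}
\end{equation}
Therefore $\Lambda_k\le\ell^2\int_L^\infty\ell(t)e^{-t}dt=O(L^3e^{-L})$. One more shift of $L$ by $O(\ln L)$ completes the proof. \eop

\subsection*{Small variance}

We now return to eq.~(\ref{bc}). Let $f$ have mean $\beta_0$, put $y=\beta/\beta_0-1$, and let $\av{y^2}=q-1>0$. With $U_0$ the canonical mean energy at $\beta_0$, consider the normalized Tsallis distribution
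\[
p^T(E)\propto[1+(q-1)\beta_0E]^{-\frac1{q-1}-\beta_0U_0}.
\]
For $E=v^2/2$, the extra term $\beta_0U_0=1/2$ is the type-B shift found in \cite{BC}.

\begin{theorem}\label{lind}
If $q-1\le1/C$, then
\begin{equation}
\|p_f-p^T\|\le C\av{\min(y^2,|y|^3)}. \label{tsb}
\end{equation}
For a fixed cell and any sequence of distributions with mean $\beta_0$ and $q\to1$, we have $\|p_f-p^T\|=o(q-1)$ if and only if
\begin{equation}
\av{y^2\,{\bf 1}_{|y|>\eta}}=o(q-1)\qquad\mbox{for every }\eta>0. \label{lindeberg}
\end{equation}
\end{theorem}

This is a condition of Lindeberg type: rare large excursions of $\beta$ must carry a vanishing share of the variance. The bound (\ref{tsb}) comes from a Taylor argument of the kind used in \cite{moments}. The necessity of (\ref{lindeberg}) rests on Lemma~\ref{low}.

\medskip
\pf Choose units with $\beta_0=1$, so that $\sigma^2=q-1$. By (\ref{Z}), $\int E^jp_\beta\rho\,dE\le j!(2/\beta)^j2^D$. The first three $\beta$-derivatives of $p_\beta$ therefore have norm at most $C$ for $|y|\le1/2$. Use Taylor's formula there and $\|p_\beta\|=1$ elsewhere. This gives $\|p_\beta-p_1\|\le C|y|$ and, after averaging,
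\begin{equation}
\|p_f-p_1-\tfrac12\sigma^2p_1''\|\le C\av{\min(y^2,|y|^3)}, \label{taylor}
\end{equation}
where primes denote $\beta$-derivatives.

Let $\gamma$ be the Gamma distribution with mean 1 and variance $\sigma^2$, and put $\chi(\beta)=\beta^{U_0}Z(\beta)/Z(1)$. Direct integration gives $p^T=\av{\chi p_\beta}_\gamma/\av{\chi}_\gamma$. We have $\chi(1)=1$, $\chi'(1)=0$ and $\chi\le\max(\beta,1/\beta)^D$, so $|\chi-1|\le Cy^2(\beta^D+\beta^{-D})$. For small $\sigma$, $\av{\beta^{\pm2D}}_\gamma\le C$ and $\av{y^6}_\gamma\le C\sigma^6$. The Cauchy--Schwarz inequality then gives $\av{\chi}_\gamma=1+O(\sigma^2)$ and $\|\av{(\chi-1)(p_\beta-p_1)}_\gamma\|\le C\sigma^3$. Together with (\ref{taylor}) for $\gamma$, this yields
\[
\|p^T-p_1-\tfrac12\sigma^2p_1''\|\le C\sigma^3 .
\]
The region $|y|>\sigma/2$ carries at least $3/4$ of the variance, so $\av{\min(y^2,|y|^3)}\ge3\sigma^3/8$. This proves (\ref{tsb}), which implies that (\ref{lindeberg}) is sufficient.

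Conversely, suppose that $\|p_f-p^T\|=o(\sigma^2)$. By (\ref{tsb}) for $\gamma$, also $\|p_f-p_\gamma\|=o(\sigma^2)$. Put $x=(\beta-1)/(\beta+1)$. For each integer $m\ge2$, the function
\[
y^2(1-x^2)^m=4x^2(1+x)^m(1-x)^{m-2}
\]
is a fixed linear combination of the products $x^j$. Lemma~\ref{low} gives
\[
\av{sy^2(1-x^2)^m}_f=\av{sy^2(1-x^2)^m}_\gamma+o(\sigma^2)=s(1)\sigma^2+o(\sigma^2).
\]
Let $\nu$ be any weak limit point, on the compact interval $[0,\infty]$, of the probability measures $y^2f/\sigma^2$. The function $s(1-x^2)^m$ is continuous there and vanishes at both ends, so $\int s(1-x^2)^md\nu=s(1)$. Letting $m\to\infty$ gives $\nu(\{1\})=1$, which is (\ref{lindeberg}). \eop

\subsection*{Other parametrizations}

One may wonder whether better chosen parameters could outperform $q$, or the levels and weights used above. Let $W\ge1$ be continuous, with $W(\beta_0)=1$ at some reference value $\beta_0$. Let ${\cal F}$ be the class of all $f$ with $\av{W}\le2$. An {\em $n$-parameter theory} assigns to each $f\in{\cal F}$ a vector $\theta(f)\in\mathbb R^n$, and to each vector a function of $E$ that is meant to approximate $p_f$. We require only that $\theta$ be continuous in the weights whenever finitely many levels are held fixed. Let $\Delta_n$ be the infimum, over all such theories, of the worst error on ${\cal F}$ in the norm $\|\cdot\|$.

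\begin{theorem}\label{width}
Let $\zeta_N=\inf_\Pi\sup_\beta|\Pi(\beta)|/W(\beta)$, where $\Pi$ has degree $N$. For all $n\ge1$,
\begin{equation}
\frac{\zeta_{n+1}}{Cn^2}\le\Delta_n\le Cn^D\zeta_{n+1}. \label{Delta}
\end{equation}
(a) For the class $\av{|\beta/\beta_0-1|^r}\le\tau^r$, with $r>0$ and $0<\tau\le1$, we have $\Delta_n\asymp\tau^{\min(r,n+1)}$, with constants independent of $\tau$.\\
(b) Let $W=e^{w(\ln\beta)}$, with $w$ convex and tending to infinity at both ends. Define $A$ and $\ell$ from $w$ as before. The least $n$ with $\Delta_n\le e^{-L}$ is $2A(L)/\pi^2+O(L\ln\ell)$.
\end{theorem}

\pf Put $N=n+1$ and fix a product of degree $N$. Averaging (\ref{sep}) gives $v_f\in X$, linear in $f$, with $\|p_f-v_f\|\le Cn^D\sup|\Pi|/W$. Adding $(1-\int v_f\rho)\,p_{\beta_1}$ at most doubles the error. The result lies in the $n$-dimensional affine space of normalized elements of $X$. Its coordinates serve as $\theta$, which proves the upper bound.

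The lower bound uses the Borsuk--Ulam theorem, as in \cite{FM,DHM}. Choose $a_0,\dots,a_N>0$ such that
\[
\prod_{i<j}\Big|\frac{a_i-a_j}{a_i+a_j}\Big|\prod_i\frac1{W(a_i)}
\]
is at least half its supremum. Let $\Pi_j$ have the nodes $a_i$, $i\ne j$. Varying $a_j$ alone shows that $|\Pi_j(a_j)|/W(a_j)\ge\zeta_N/2$. The measures $\mu=\sum\mu_j\delta_{a_j}$ with $\sum\mu_j=0$ and $\sum|\mu_j|W(a_j)=1$ form an $n$-sphere. For each of them, some $j$ has $|\mu_j|W(a_j)\ge1/(N+1)$. Lemma~\ref{low} applied to $\Pi_j$ then gives $\|p_\mu\|\ge\zeta_N/(Cn^2)$.

Let $f_\mu$ be the positive part of $\mu$, completed to a probability measure by an atom at $\beta_0$. Then $f_\mu\in{\cal F}$ and $f_\mu-f_{-\mu}=\mu$. By the Borsuk--Ulam theorem, $\theta(f_\mu)=\theta(f_{-\mu})$ for some $\mu$. The theory errs by at least $\|p_\mu\|/2$ on one of these two distributions. This proves (\ref{Delta}).

For (a), set $\beta_0=1$ and $W=1+|y/\tau|^r$. With all nodes at 1 we have $|\Pi|\le\min(1,|y|^N)$, so $\zeta_N\le\tau^{\min(r,N)}$. For arbitrary nodes and $0<b\le1$, some point of $[1,1+b]$ is at distance at least $b/(2N)$ from all of them. There $|\Pi|\ge(b/9N)^N$ and $W\le1+(b/\tau)^r$. The choices $b=\tau$ and $b=1$ give the matching lower bound.

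For (b), eq.~(\ref{nodes}) provides a product of degree $2A/\pi^2+O(L\ln\ell)$, namely $\Pi^2$, whose ratio to $W$ is at most $\ell^2e^{-L}$. Conversely, if a product of degree $N$ satisfies $|\Pi|/W\le e^{-L}$ everywhere, then (\ref{kappa}) gives $N\pi^2/2\ge A(L)$. Shifts of $L$ by $O(\ln L)$ absorb the remaining factors. \eop

Part (a) with $r=3$, together with (\ref{tsb}), shows that Tsallis statistics has the optimal order $\tau^3$ among all two-parameter theories when the third moment is controlled. If only the second moment is controlled, no finite number of parameters brings the worst error below the order $\tau^2$ that ordinary statistical mechanics already achieves. In part (b), eq.~(\ref{nodes}) and Theorem~\ref{main} show that $k\sim A/\pi^2$ levels suffice for every member of ${\cal F}$. Their $2k-1$ parameters asymptotically match the optimal count.

The results carry over to type-A superstatistics, where one normalizes after averaging. If $\av{Z}<\infty$, then $B_f/\av{Z}=p_{\tilde f}$ with $\tilde f=Zf/\av{Z}$, and the hypotheses and averages refer to $\tilde f$. Two limitations should be noted. Our errors are absolute, so they do not control relative errors in the far tail, for which see \cite{TB}. Also, the constants in the total variation bounds depend on $D$, and we do not claim that the powers of $k$ and $n$ there are optimal.

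In conclusion, the distance of any superstatistics from the $k$-temperature models is given, up to a power of $k$, by the single number $\Lambda_k(f)$, for all cells obeying (\ref{hyp}). When $\ln\beta$ has a positive log-concave density, the number of temperatures needed follows the area law (\ref{law}), with the constant $1/\pi^2$. Tsallis statistics gives the first correction at small variance exactly when (\ref{lindeberg}) holds.

\end{document}
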